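# The equational theory of connector algebras for P/T nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruni, Melgratti, Montanari and Sobociński showed that P/T nets with boundaries are exactly the terms built from stateless connectors and buffers, under both the strong (step) semantics and the banking semantics, and that the two bisimilarities are congruences. This identifies the generators of the algebra of nets, but not its equations. We determine when these equations can be decided or axiomatised. For pairs of terms in which at most $d$ and $e$ buffers, respectively, can grow without bound, the main results are:
i) strong bisimilarity is decidable if and only if $de=0$; in particular, step bisimilarity of ordinary labelled Petri nets is undecidable with a single unbounded place;
ii) banking bisimilarity is decidable if and only if $de\le 1$;
iii) in general, strong bisimilarity is $\Sigma^1_1$-complete, whereas banking bisimilarity is $\Pi^0_1$-complete; and
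iv) neither congruence has a recursively enumerable axiomatisation, and only the banking one is captured by an effective proof system with an infinitary rule.

## 1. Introduction

Connectors mediate the interaction between the components of a system. An algebra of connectors lets a designer build them from a few primitives. Its equations say when one connector may replace another.

The *P/T calculus* of Bruni, Melgratti, Montanari and Sobociński [4] is such an algebra. It extends the stateless connectors of [3] with buffers of unlimited capacity. The main theorem of [4] says that its terms have exactly the behaviours of P/T nets with boundaries, for two semantics. In the *strong* semantics, a step fires a multiset of transitions that are enabled together. In the *banking* semantics, a step may also spend the tokens that it produces. The corresponding bisimilarities, $\sim$ and $\approx$, are congruences. So the connectors generate two algebras of behaviours.

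The natural strengthening of this theorem would present these algebras by equations as well as generators, as [3] does in the stateless case. We show that no effective presentation exists, and we locate exactly where equality becomes undecidable. Call a buffer of a term *unbounded* if it holds arbitrarily many tokens in the reachable states, under the semantics in question.

**Main Theorem.** *Consider pairs of P/T calculus terms with at most $d$ and $e$ unbounded buffers, respectively.*

1. *Strong bisimilarity is decidable if and only if $de=0$. It is $\Sigma^1_1$-complete when $d,e\ge3$, and for unrestricted terms.*
2. *Banking bisimilarity is decidable if and only if $de\le1$. It is $\Pi^0_1$-complete in all other cases, and for unrestricted terms.*

Thus the banking semantics, which [4] also calls *weak*, has the simpler theory. This reverses the situation for Milner's strong and weak bisimilarity on Petri nets.

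**Origin of the work.** The closest axiomatisation is the resource calculus of Bonchi, Holland, Piedeleu, Sobociński and Zanasi [2]. It is complete for stateless P/T connectors. For stateful ones it captures equality of the one-step relation on states, which is finer than bisimilarity.

The closest lower bound is Jančar's theorem [11] that bisimilarity of labelled nets is undecidable with two unbounded places. Esparza [8] observed that it extends to step bisimilarity (see also [10]). The undecidability of $\sim$ for $d,e\ge2$ is therefore known. We lower the threshold to one place, where interleaving bisimilarity is decidable [12].

We know of no earlier result on the decidability of $\approx$. Jančar's reduction does not apply to it, because under the banking semantics a transition cannot test a place, and a cycle of transitions can fire without holding a control token.

**Roadmap.** For the banking semantics, we first show that tokens which can be created unobserved are immaterial (Theorem 3.2). With one unbounded place on each side, counting bisimilarity classes shows that, outside finitely many classes, equivalent states lie in a single belt. This gives decidability (Theorem 3.6). A second place on one side lets bisimilarity evaluate a cellular automaton (Theorem 4.3).

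For the strong semantics, a single step can multiply the contents of a place (Theorem 5.1). Two further places turn unobserved token creation into a controlled choice of a natural number (Theorem 5.3).

**Structure of the paper.** Section 2 fixes notation. Sections 3 and 4 prove the upper and lower bounds for the banking semantics, and Section 5 treats the strong semantics. Section 6 draws the consequences for axiomatisations. Sections 7 and 8 discuss related work and what remains open. Three technical proofs are in the appendices.

## 2. Background

### 2.1. Nets with boundaries and the P/T calculus

A *P/T net with boundaries*, or simply a *net*, has finite sets $P$ of places and $T$ of transitions, a number $k$ of ports, and an initial marking in $\mathbb N^P$. Each transition $t$ has a preset ${}^\circ t\in\mathbb N^P$, a postset $t^\circ\in\mathbb N^P$ and a label $\lambda(t)\in\mathbb N^k$. The label records the connections of $t$ to the ports. The division of the ports into a left and a right boundary plays no role here.

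We extend the three maps linearly to multisets $U\in\mathbb N^T$. We write $|a|$ for the sum of the entries of a label $a$.

**Definition 2.1.** Let $X,Y\in\mathbb N^P$. There is a *banking step* $X\overset a\Rightarrow Y$ if some $U\in\mathbb N^T$ satisfies
$$\lambda(U)=a,\qquad Y=X-{}^\circ U+U^\circ .$$
There is a *strong step* $X\xrightarrow aY$ if such a $U$ can be chosen with ${}^\circ U\le X$. Ordinary bisimilarity is written $\approx$ for banking steps and $\sim$ for strong steps. The label $0$ is treated like any other label.

Banking steps compose, with their labels adding. So every marking reachable by banking steps is reachable by one.

Terms of the P/T calculus are built from stateless connectors and buffers by sequential and parallel composition. We use them only through the following result.

**Theorem 2.2** ([4, Sections 8 and 9]). *There are effective translations from terms to nets and from nets to terms, with one place for each buffer, that preserve and reflect both strong and banking steps.*

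From now on we work with nets.

### 2.2. Approximants

For $\bowtie\in\{\sim,\approx\}$, let $\bowtie_0$ relate all markings. Let $X\bowtie_{n+1}Y$ hold if each step of either marking is matched by an equally labelled step of the other, with targets related by $\bowtie_n$. These equivalences decrease with $n$ and contain $\bowtie$.

Both step relations are effectively definable in Presburger arithmetic, and hence so is each $\bowtie_n$. We use the decidability of Presburger arithmetic and the fact that its definable sets are effectively semilinear [9].

**Proposition 2.3.** *Under either semantics, bisimilarity between an arbitrary net and a net without unbounded places is decidable.*

*Proof.* This adapts an argument of [13]. See Appendix A. ∎

## 3. Upper bounds for the banking semantics

### 3.1. Arbitrary nets

A marking may have infinitely many successors with the same label. Under the banking semantics they fall into finitely many classes.

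**Lemma 3.1.** *If $\lambda(V)=0$ and $Z=V^\circ-{}^\circ V\ge0$, then $X\approx X+Z$ for every marking $X$.*

*Proof.* The pairs $(X,X+Z)$ and the identity together form a bisimulation. A step $X\overset a\Rightarrow Y$ is matched by $X+Z\overset a\Rightarrow Y+Z$. A step $X+Z\overset a\Rightarrow Y$ that fires $U$ is matched by the step $X\overset a\Rightarrow Y$ that fires $U+V$. ∎

**Theorem 3.2.** *We have ${\approx}=\bigcap_n{\approx_n}$. In particular, $\approx$ is in $\Pi^0_1$.*

*Proof.* Fix $X$ and $a$, and consider the pairs $(U,Y)$ that witness a step $X\overset a\Rightarrow Y$. By Dickson's lemma, finitely many of them are componentwise minimal. If $(U,Y)$ lies above the minimal pair $(U_0,Y_0)$, then Lemma 3.1 with $V=U-U_0$ gives $Y\approx Y_0$. So the $a$-successors of $X$ meet finitely many classes.

Now let $X'\approx_nX$ for all $n$, and let $X'\overset a\Rightarrow Y'$. For each $n$, some $a$-successor of $X$ is $\approx_n$-equivalent to $Y'$. One class of successors serves for infinitely many $n$, and hence for all $n$. Thus $\bigcap_n\approx_n$ is a bisimulation. Finally, $\approx_n$ is decidable uniformly in $n$ and in the nets. ∎

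It follows that on any set of markings that meets finitely many classes, $\approx$ coincides with some $\approx_n$.

### 3.2. One unbounded place

Fix a net with exactly one unbounded place, in which infinitely many $\approx$-classes are reachable. Write markings as $(q,x)$, where $x\in\mathbb N$ is the content of the unbounded place. Let $Q$ be the finite set of those $q$ that occur in reachable markings.

Let $S_{qq'}\subseteq\mathbb N^k\times\mathbb Z$ consist of the pairs (label, change of $x$) of all multisets of transitions that change the other places by $q'-q$. Then
$$(q,x)\overset a\Rightarrow(q',x')\iff(a,x'-x)\in S_{qq'}.\tag{1}$$
The set $M=S_{qq}$ does not depend on $q$. By Dickson's lemma, $M$ is a finitely generated monoid, and $S_{qq'}=F_{qq'}+M$ for a finite set $F_{qq'}$. We call the second component of a pair its *effect*.

**Lemma 3.3.** *The monoid $M$ contains a pair of positive effect and a pair of negative effect, but no pair $(0,m)$ with $m>0$. The set $Q\times\mathbb N$ is closed under steps.*

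*Proof.* Without a positive effect in $M$, the place would be bounded. So each $q\in Q$ is reachable together with arbitrarily large $x$. Any step from $Q\times\mathbb N$ can therefore be replayed from a reachable marking with the same $q$, which gives closure.

If $(0,m)\in M$ with $m>0$, then Lemma 3.1 leaves at most $m|Q|$ classes, contrary to our assumption.

If $M$ has no negative effect, then all effects in the sets $S_{qq'}$ are at least $-K$, for some $K$. For $x,x'\ge K$, the pairs
$$((q',x+\delta),(q',x'+\delta)),\qquad (a,\delta)\in S_{qq'},$$
form a bisimulation, since steps compose and neither counter can become negative. Hence $(q,x)\approx(q,x')$, and again there are finitely many classes. ∎

We call the elements of $Q\times\mathbb N$ *states*. Let $\rho>0$ be the largest ratio $\delta/|a|$ over the generators $(a,\delta)$ of $M$ with $a\ne0$. Taking multiples, choose $m\ge1$ and
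$$(u,m),\ (v,-m)\in M\quad\text{with}\quad m=\rho|u|.$$

The *height* of $s=(q,x)$ is $h(s)=x/\rho$. A *chain* is the set of all states with a given $q$ and a given residue of $x$ modulo $m$. The states of a chain $c$ reach one another, so they all reach the same set $R_c$ of states. Put
$$R_c[z]=\{s\in R_c: h(s)\le z\},\qquad B_n(s)=\{s': s\overset a\Rightarrow s'\text{ for some }a\text{ with }|a|\le n\}.$$

**Lemma 3.4.** *There is a constant $K$ such that, for every chain $c$, every $s\in c$ and all $n$ large enough in terms of $s$,*
$$R_c[h(s)+n-K]\subseteq B_n(s)\subseteq R_c[h(s)+n+K].$$

*Proof.* Every $(a,\delta)\in M$ has $\delta\le\rho|a|$, by Lemma 3.3 and the choice of $\rho$. The sets $F_{qq'}$ are finite, so the second inclusion follows.

For each pair of chains $c,c'$ with $c'\subseteq R_c$, fix the label and effect $(a_0,\delta_0)$ of one step from $c$ to $c'$. Let $s=(q,x)\in c$ and $s'=(q',x')\in c'$. Then $x'-x-\delta_0=jm$ for an integer $j$.

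If $j\ge0$, then $s$ reaches $s'$ with the label $a_0+ju$, which has size
$$h(s')-h(s)+|a_0|-\delta_0/\rho.$$
If $j<0$, then $s$ reaches $s'$ with the label $a_0+|j|v$. Its size is bounded in terms of $s$, since $|j|\le(x+|\delta_0|)/m$. This gives the first inclusion. ∎

Call a state *regular* if finitely many classes are reachable from it. Regularity is preserved by steps and by $\approx$, and it depends only on the chain. So the regular states form a Presburger set that meets finitely many classes.

Now take two nets $N,N'$ as above. Each has its own chains and heights, defined from ratios $\rho$ and $\rho'$.

**Lemma 3.5.** *The difference $h(t)-h(s)$ is bounded over all pairs $s\approx t$ of irregular states, with $s$ in $N$ and $t$ in $N'$.*

*Proof.* There are finitely many chains, so we may fix irregular chains $c$ of $N$ and $c'$ of $N'$. Let $\gamma(z)$ and $\gamma'(z)$ be the numbers of classes that meet $R_c[z]$ and $R_{c'}[z]$. These functions are finite-valued and nondecreasing. They are unbounded, because the chains are irregular.

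Let $s\approx t$ with $s\in c$ and $t\in c'$, and put $D=h(t)-h(s)$. The sets $B_n(s)$ and $B_n(t)$ meet the same classes. Apply Lemma 3.4, with a common $K$ and $n=\lceil z-h(s)+K\rceil$. For all large $z$ we obtain
$$\gamma(z)\le\gamma'(z+D+2K+1).$$
For a second such pair, with difference $D'$, the symmetric argument gives $\gamma'(z)\le\gamma(z-D'+2K+1)$ for all large $z$. Hence
$$\gamma(z)\le\gamma(z+D-D'+4K+2)\quad\text{for all large }z.$$
If $D'-D>4K+2$, this makes $\gamma$ bounded, a contradiction. So any two such differences are within $4K+2$ of each other. ∎

**Theorem 3.6.** *If two nets with at most one unbounded place each are banking bisimilar, then some Presburger-definable bisimulation relates their initial markings. Consequently, $\approx$ is decidable for such nets.*

*Proof.* Suppose that the nets are bisimilar. If finitely many classes are reachable, take a suitable $\approx_n$ and restrict it to the reachable markings, which form Presburger sets.

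Otherwise both nets satisfy the assumptions of this subsection. Let $E$ be the set of bisimilar pairs of regular states, one from each net. It is a bisimulation, and it is Presburger-definable by Theorem 3.2.

Choose an integer $\ell\ge1$ such that $\ell\rho$ and $\ell\rho'$ are integers. The *level* of a state $s$ is $\lfloor h(s)/\ell\rfloor$. The *type* of $(q,x)$ is $(q,x\bmod\ell\rho)$ in $N$, and $(q,x\bmod\ell\rho')$ in $N'$. Write $\tau[i]$ for the unique state of type $\tau$ and level $i$. By Lemma 3.5, the levels of bisimilar irregular states differ by at most some $W$.

Call a relation $R$ *narrow* if it consists of pairs of irregular states whose levels differ by at most $W$. Such an $R$ is described by the finitely many sets
$$Z_{\tau,\tau',j}=\{i\in\mathbb N:(\tau[i],\tau'[i+j])\in R\},\qquad|j|\le W.$$

We claim that "$R$ is narrow and $E\cup R$ is a bisimulation" is a monadic second-order (MSO) property of these sets over $(\mathbb N,<)$. A Presburger condition on a single integer is a Boolean combination of thresholds and congruences. So Presburger conditions on a level $i$, or on a difference $i'-i$ of levels, are MSO-expressible. This covers irregularity, and hence narrowness.

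Fix the types and the offset $j$ of a pair $(s,t)\in R$, and let $i$ be the level of $s$. The steps of $s$ are matched exactly when the following two conditions hold.

- Every step from $s$ to a regular state is matched by $t$ within $E$. This is a Presburger condition on $i$.
- For every irregular state $s'=\sigma[i']$ and every $a$ with $s\overset a\Rightarrow s'$, we have $t\overset a\Rightarrow\sigma'[i'+j']$ for some $(\sigma',j')$ in the set $J=\{(\sigma',j'): i'\in Z_{\sigma,\sigma',j'}\}$.

In the second condition, split into finitely many cases according to $\sigma$ and $J$. In each case the control parts of all the states involved are fixed, and the changes of the counters are affine functions of $i'-i$. By (1), the requirement on all $a$ is then a Presburger condition on $i'-i$. The steps of $t$ are treated symmetrically. This proves the claim.

The set of all bisimilar irregular pairs is the largest $R$ with this property. Its sets $Z_{\tau,\tau',j}$ are therefore MSO-definable without parameters. By Büchi's theorem [5], such subsets of $\mathbb N$ are ultimately periodic. So $E\cup R$ is Presburger-definable, as required.

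To decide $\approx$, run two searches in parallel. One looks for a Presburger formula that defines a bisimulation containing the initial pair, which is a decidable property of the formula. The other looks for an $n$ such that $\approx_n$ separates the initial markings. By the above and Theorem 3.2, one of them succeeds. ∎

## 4. A lower bound for the banking semantics

### 4.1. Counter systems

A net cannot prevent many transitions from firing in one banking step. We therefore add transitions that make all such steps uninformative.

A *counter system* of dimension $d$ consists of a finite set of control states, a *floor* $o(q)\in\mathbb N^d$ for each control state $q$, and finitely many rules
$$(q,a,\delta,q'),\qquad q\ne q',\quad a\in\{2,3\},\quad\delta\in\{-1,0,1\}^d.$$
Its *configurations* are the pairs $(q,v)$ with $v\ge o(q)$. The steps of $(q,v)$ are:

- with label $0$, to itself;
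- with label $a\in\{2,3\}$, to $(q',v+\delta)$ for each rule $(q,a,\delta,q')$, provided the target is a configuration;
- with label $n\ge4$, to every configuration $(q',v')$ with $\|v'-v\|_\infty\le n$.

**Lemma 4.1.** *From a counter system of dimension $d$ and an initial configuration, one can compute a net with one port and at most $d$ unbounded places whose banking steps are those of the system.*

*Proof.* Take one place for each control state, and $d$ counter places. Represent $(q,v)$ by one token on $q$ and $v-o(q)$ on the counters. This identifies configurations with the markings that have exactly one control token.

Add to the rules all *jumps* $(q,n,\delta,q')$ with $4\le n\le7$ and $\|\delta\|_\infty\le n$, allowing $q=q'$. For each rule or jump $(q,n,\delta,q')$, take a transition with label $n$ that moves a token from $q$ to $q'$ and changes the counters by $\delta+o(q)-o(q')$. It preserves the number of control tokens. It changes $v$, which is a linear function of the marking, by $\delta$.

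A step with label $0$ fires nothing, and no step has label $1$. A step with label $2$ or $3$ fires exactly one rule. The source of that rule must be marked, since $q\ne q'$.

A step with label $n\ge4$ changes $v$ by at most $n$ in each coordinate. Conversely, let $\|v'-v\|_\infty\le n$. Write $n=\sum n_i$ with $4\le n_i\le7$, and $v'-v=\sum\delta_i$ with $\|\delta_i\|_\infty\le n_i$. Firing the corresponding jumps, the first from $q$ to $q'$ and the others from $q'$ to $q'$, leads from $(q,v)$ to $(q',v')$. ∎

### 4.2. Evaluating gate arrays

A *gate array* is a finite set of gates. Each gate $g$ has a set $\mathrm{In}(g)$ of triples $(g',\varepsilon,\delta)$, where $g'$ is a gate, $\varepsilon\in\{0,1\}$ and $\delta\in\{-1,0,1\}$. The values $g(x,y)\in\{0,1\}$, for $x,y\in\mathbb N$, are defined by $g(0,y)=0$ and
$$g(x+1,y)=1\iff\text{some }(g',\varepsilon,\delta)\in\mathrm{In}(g)\text{ has }y+\delta\ge0\text{ and }g'(x,y+\delta)=\varepsilon.$$
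An array with a distinguished gate $\mathit{ok}$ is *safe* if $\mathit{ok}(x,y)=1$ for all $x\ge1$ and all $y$.

**Lemma 4.2.** *Safety of gate arrays is $\Pi^0_1$-hard.*

*Proof.* See Appendix B. ∎

**Theorem 4.3.** *There is a fixed net $N_0$, with one port and one unbounded place, such that $N\approx N_0$ is $\Pi^0_1$-hard for nets $N$ with two unbounded places.*

*Proof.* By Lemma 4.1 it suffices to give counter systems of dimensions $1$ and $2$.

The system $N_0$ has control states $\mathsf F,\mathsf T,\langle\mathsf{FT}\rangle$ with floor $0$, and $\langle\mathsf F\rangle,\langle\mathsf T\rangle,\mathsf Z$ with floor $1$. Its rules with label $2$ are:

| source | targets | change of the counter |
|---|---|---|
| $\mathsf F$ | $\langle\mathsf F\rangle,\langle\mathsf T\rangle$ | $0$ |
| $\mathsf T$ | $\langle\mathsf F\rangle,\langle\mathsf T\rangle,\langle\mathsf{FT}\rangle$ | $0$ |
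| $\langle\mathsf F\rangle$ | $\mathsf F$ | $-1$ |
| $\langle\mathsf T\rangle$ | $\mathsf T$ | $-1$ |
| $\langle\mathsf{FT}\rangle$ | $\mathsf F,\mathsf T$ | $-1$ |

Its only rule with label $3$ leads from $\mathsf Z$ to $\mathsf T$, with change $0$.

Given a gate array, the system $N$ has counters $x,y$. It contains the control states and the label-$2$ rules of $N_0$, acting on $x$. It also has a state $g$ with floor $(0,0)$, and states $[g,0],[g,1]$ with floor $(1,0)$, for each gate $g$. All floors for $y$ are $0$. Its further rules with label $2$ are:

| source | targets | change of $(x,y)$ |
|---|---|---|
| $g$ | $\langle\mathsf F\rangle,\langle\mathsf T\rangle$ | $(0,0)$ |
| $g$ | $[g',\varepsilon]$, for $(g',\varepsilon,\delta)\in\mathrm{In}(g)$ | $(0,\delta)$ |
| $[g,1]$ | $g,\mathsf F$ | $(-1,0)$ |
| $[g,0]$ | $g,\mathsf T$ | $(-1,0)$ |

Its only rule with label $3$ leads from $\mathsf Z$ to $\mathit{ok}$, with change $(0,0)$. Both systems start in $\mathsf F$ with zero counters.

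Define a map $\pi(q,x,y)=(\bar q,x)$ from configurations of $N$ to those of $N_0$:

- for a control state $q$ of $N_0$, let $\bar q=q$;
- for $q=g$, let $\bar q=\mathsf T$ if $g(x,y)=1$, and $\bar q=\mathsf F$ otherwise;
- for $q=[g,\varepsilon]$, let $\bar q=\langle\mathsf{FT}\rangle$ if $g(x-1,y)=\varepsilon$. Otherwise let $\bar q=\langle\mathsf F\rangle$ if $\varepsilon=1$, and $\bar q=\langle\mathsf T\rangle$ if $\varepsilon=0$.

Then $\pi$ maps the $2$-successors of each configuration $s$ onto those of $\pi(s)$. This is immediate except at gates. A gate at $x=0$ has no $2$-successors, and neither does $(\mathsf F,0)$. For $x\ge1$, the images of the successors of $(g,x,y)$ always include $\langle\mathsf F\rangle$ and $\langle\mathsf T\rangle$, and they include $\langle\mathsf{FT}\rangle$ exactly when $g(x,y)=1$.

The same onto property holds for the label $0$. It also holds for each label $n\ge4$, because $\pi$ preserves $x$ and $N$ contains all control states of $N_0$. If the array is safe, it holds for the label $3$ as well. The graph of $\pi$ is then a bisimulation, and $N\approx N_0$.

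For the converse, let $\equiv$ denote bisimilarity with respect to the label $2$ alone. Thus $s\equiv\pi(s)$ for all $s$. We have $(\mathsf F,0)\not\equiv(\mathsf T,0)$, since only the second has a $2$-step. If $(\mathsf F,x)\not\equiv(\mathsf T,x)$, then at counter value $x+1$ the state $\langle\mathsf{FT}\rangle$ is inequivalent to both $\langle\mathsf F\rangle$ and $\langle\mathsf T\rangle$. Hence $(\mathsf F,x+1)\not\equiv(\mathsf T,x+1)$. Moreover, for $x\ge1$ the longest path of $2$-steps from either $(\mathsf F,x)$ or $(\mathsf T,x)$ has length $2x+1$. Therefore
$$(\mathsf F,x)\not\equiv(\mathsf T,x')\quad\text{for all }x,x'\ge1.\tag{2}$$

Suppose that $N\approx N_0$, and let $x\ge1$ and $y\ge0$. The configuration $(\mathsf Z,x,y)$ is reachable, so it is bisimilar to a configuration of $N_0$. That configuration has a $3$-step, so it is $(\mathsf Z,x')$ for some $x'\ge1$. Thus $(\mathit{ok},x,y)\approx(\mathsf T,x')$, and (2) gives $\mathit{ok}(x,y)=1$. So the array is safe. ∎

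## 5. The strong semantics

### 5.1. One unbounded place

An *arithmetic program* has finitely many locations, one of which is halting, and a variable $x$, initially $1$. It has finitely many *moves*
$$\mu:\ (\ell,\ \alpha n+r)\longmapsto(\ell',\ \beta n+s)\qquad(n\in\mathbb N),$$
each given by two locations and constants $\alpha\ge1$ and $r,\beta,s\ge0$. Exactly one move applies to each non-halting configuration, and none applies at the halting location.

These programs simulate counter machines by the usual coding of counters as exponents of primes [18]. To increment the exponent of $p$, use $n\mapsto pn$. To test and decrement it, use $pn\mapsto n$ together with $pn+r\mapsto pn+r$ for $0<r<p$. So non-termination is $\Pi^0_1$-hard.

We write a transition as ${}^\circ t\xrightarrow{\lambda(t)}t^\circ$, and we identify a port with its unit vector. Throughout, $S$ ranges over two *sides* $L,R$, and $\bar S$ is the other side.

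**Theorem 5.1.** *Strong bisimilarity is $\Pi^0_1$-hard for nets with at most one unbounded place. This holds even when every transition is labelled by a single port, that is, for step bisimilarity of ordinary labelled Petri nets.*

*Proof.* Take a place for each location, two places $L$ and $R$, a place $e_\mu$ for each move, and a place $\mathsf c$ holding $x$. Each move $\mu$ has two ports, $\mu$ and $u_\mu$. It has two *plain* transitions,
$$\ell+e_\mu+r\mathsf c\xrightarrow{\mu}\ell'+e_\mu+s\mathsf c,\qquad\alpha\mathsf c\xrightarrow{u_\mu}\beta\mathsf c,$$
and their *crossing* versions,
$$\ell+e_\mu+(r+1)\mathsf c+S\xrightarrow{\mu}\ell'+e_\mu+(s+1)\mathsf c+\bar S,$$
$$\alpha\mathsf c+e_\mu+S\xrightarrow{u_\mu}\beta\mathsf c+e_\mu+\bar S.$$
For the halting location $\ell$, add $\ell+L\xrightarrow{\mathit{halt}}\ell+L$.

Write $(\ell,x,S)$ for the marking with $x$ tokens on $\mathsf c$ and one token on each of $\ell$, $S$ and the places $e_\mu$. Steps preserve this form, so only $\mathsf c$ can be unbounded. We compare $(\ell_0,1,L)$ and $(\ell_0,1,R)$, where $\ell_0$ is the initial location.

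Consider a step from $(\ell,x,S)$, with $\ell$ not halting. Its label determines the new $\ell$ and $x$. The same label is realised by plain transitions alone, which keep $S$. Call the label *exact* if it is $\mu+nu_\mu$ with $x=\alpha n+r$.

A step with an exact label cannot cross. The crossing version of $\mu$ needs one more token on $\mathsf c$. The crossing version of $u_\mu$ needs the token on $e_\mu$, which $\mu$ consumes.

Every other available nonzero label can be realised with a crossing. If it contains some $u_\nu$ without $\nu$, then $e_\nu$ is free and one occurrence of $u_\nu$ can cross. Otherwise the label is $\mu+nu_\mu$ with $\alpha n+r<x$, and $\mu$ can cross.

Suppose that the program does not halt. Take the identity together with the pairs $((\ell,x,L),(\ell,x,R))$ for all $(\ell,x)$ on the run. Zero and exact labels lead from such a pair to another such pair. Every other step can be matched so that the two markings become equal. So this relation is a bisimulation.

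If the program halts, the exact labels of its run, followed by $\mathit{halt}$, form a trace of $(\ell_0,1,L)$ but not of $(\ell_0,1,R)$. ∎

### 5.2. Guessing numbers

A *guessing program* has a second variable $y$, initially $0$, and two further kinds of location:

- a *test*: if $y>0$, decrement $y$ and go to $\ell'$; otherwise go to $\ell''$;
- a *guess*: set $y$ to any natural number and go to $\ell'$.

The existence of an infinite branch in a recursive tree $\mathcal T\subseteq\mathbb N^*$ is $\Sigma^1_1$-complete [19]. A guessing program can extend a sequence one guessed entry at a time, and halt as soon as the sequence leaves $\mathcal T$. So the existence of an infinite run is $\Sigma^1_1$-hard.

A net can guess $y$ by firing a transition with label $0$ and empty preset any number of times. The difficulty is that such a transition cannot be disabled. We let it change $y$ in every step, but each such change raises a flag. The control then determines whether the flag is visible.

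The net has places $\mathsf c$ and $\mathsf g$ holding $x$ and $y$, and a flag place $\mathsf f$. Its *control states* are $\ell^L,\ell^R$ for each location, and also $\ell^1,\ell^2$ for each guess. A control state $q$ has a *watched* place $q$ and a *blind* place $\widehat q$. Exactly one of these places holds a token. Except in (A3), a transition written with source $q$ is also present with source $\widehat q$.

The *letters* are the moves $\mu$ and $\mathit{dec},\mathit{zero},\mathit{guess},\mathit{halt}$. The ports are the letters, the $u_\mu$, and $\mathit{alarm}$. For a move $\mu$, write $\alpha_\mu,r_\mu,\beta_\mu,s_\mu$ for its constants. Put $r_a=s_a=0$ for the other letters and for $a=0$.

The *program transitions* are the following.

- **(P1)** For a move $\mu$ from $\ell$ to $\ell'$:
$$\ell^S+r_\mu\mathsf c\xrightarrow\mu\ell'^S+s_\mu\mathsf c,\qquad\ell^S+(r_\mu+1)\mathsf c\xrightarrow\mu\ell'^{\bar S}+(s_\mu+1)\mathsf c.$$
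- **(P2)** For a test:
$$\ell^S+\mathsf g\xrightarrow{\mathit{dec}}\ell'^S,\qquad\ell^S\xrightarrow{\mathit{zero}}\ell''^S,\qquad\ell^S+\mathsf g\xrightarrow{\mathit{zero}}\ell''^{\bar S}+\mathsf g.$$
- **(P3)** For a guess, all with label $\mathit{guess}$:
$$\ell^L\to\ell^1,\quad\ell^L\to\widehat{\ell^2},\quad\ell^R\to\widehat{\ell^2},\qquad\ell^1\to\widehat{\ell'^L},\quad\ell^2\to\widehat{\ell'^L},\quad\ell^2\to\ell'^R.$$
- **(P4)** For the halting location: $\ell^L\xrightarrow{\mathit{halt}}\ell^L$.

The *auxiliary transitions* are the following, for all control states $q,q'$.

- **(A1)** $\alpha_\mu\mathsf c\xrightarrow{u_\mu}\beta_\mu\mathsf c$ for each move $\mu$.
- **(A2)** $\emptyset\xrightarrow0\mathsf g+\mathsf f$, $\quad\mathsf g\xrightarrow0\mathsf f$, $\quad\mathsf f\xrightarrow0\emptyset$.
- **(A3)** $q+\mathsf f\xrightarrow{\mathit{alarm}}q+\mathsf f$, from watched places only.
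- **(A4)** $q+r_a\mathsf c\xrightarrow aq'+s_a\mathsf c+\mathsf f$, where $a$ is a letter or $0$.
- **(A5)** $q\xrightarrow0\widehat{q'}$, and, for each letter $a$ and each move $\nu\ne a$,
$$q+(r_a+\alpha_\nu)\mathsf c\xrightarrow{a+u_\nu}\widehat{q'}+(s_a+\beta_\nu)\mathsf c.$$

Only $\mathsf c,\mathsf g,\mathsf f$ can be unbounded. A marking is *spoiled* if its control token is on a watched place and $\mathsf f$ is nonempty. Otherwise it is *clean*. Its *view* consists of its control state, the values $x$ and $y$, and whether it is spoiled. We write a clean view as $(q,x,y)$.

A label is *proper* if it is $\mu+nu_\mu$ for a move $\mu$, or a single letter that is not a move.

**Lemma 5.2.** *The labels and target views of the steps of a marking depend only on its view. Moreover:*

1. *No clean view is bisimilar to a spoiled one.*
2. *Two clean views with the same $x$ have the same steps with improper labels, and the same steps into spoiled views.*
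3. *The steps with proper labels into clean views are those that fire one program transition, together with $n$ copies of (A1) for $\mu$ when the label is $\mu+nu_\mu$. A transition with a watched target acts on $y$ as written. A transition with a blind target sets $y$ to an arbitrary value.*

*Proof.* See Appendix C. ∎

**Theorem 5.3.** *Strong bisimilarity is $\Sigma^1_1$-complete, already for nets with at most three unbounded places.*

*Proof.* The step relation is decidable, so the existence of a bisimulation is a $\Sigma^1_1$ statement. For hardness we show that $(\ell_0^L,1,0)\sim(\ell_0^R,1,0)$ exactly when the program has an infinite run. By Lemma 5.2 we may work with views.

*An infinite run gives a bisimulation.* Call a program configuration $(\ell,x,y)$ *live* if an infinite run starts there. Take the identity together with:

- the pairs $((\ell^L,x,y),(\ell^R,x,y))$ with $(\ell,x,y)$ live;
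- the pairs $((\ell^1,x,y),(\ell^2,x,z))$, where $\ell$ is a guess and $(\ell',x,z)$ is live.

By Lemma 5.2(2), we need only check the steps described in Lemma 5.2(3). Consider first a pair of the first kind.

At an arithmetic location, a label $\mu+nu_\mu$ with $\alpha_\mu n+r_\mu=x$ takes the pair to the pair for the next configuration. If $\alpha_\mu n+r_\mu<x$, both transitions in (P1) are available, so the two views have the same successors.

At a test, the correct branch takes the pair to the pair for the next configuration. For the label $\mathit{zero}$ with $y>0$, the two views have the same successors.

At a guess, the steps into $\ell^2$ are common to both views. The step into $\ell^1$ is matched by the step to $(\ell^2,x,z)$, where $z$ is chosen with $(\ell',x,z)$ live.

Now consider a pair of the second kind. The steps into $\ell'^L$ are common to both views. The remaining step, to $(\ell'^R,x,z)$, is matched by the step to $(\ell'^L,x,z)$. So the relation is a bisimulation.

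*Bisimilarity gives an infinite run.* Call $(\ell,x,y)$ *supported* if $(\ell^L,x,y_1)\sim(\ell^R,x,y_2)$ for some $y_1,y_2$ with $\max(y_1,y_2)=y$. It suffices to show that every supported configuration has a supported successor. By Lemma 5.2(1), a step into a clean view must be matched by a step into a clean view.

- The location $\ell$ is not halting, since (P4) would have no such match.
- At an arithmetic location, take the step from $\ell^L$ whose label $\mu+nu_\mu$ satisfies $\alpha_\mu n+r_\mu=x$. Neither view can use the second transition of (P1). So the next configuration is supported.
- At a test with $y>0$, one view has a $\mathit{dec}$-step into a clean view. Hence both do, and the maximum drops by one. If $y=0$, both views have a $\mathit{zero}$-step and neither can change side.
- At a guess, the step from $\ell^L$ to $\ell^1$ must be matched by a step to some $(\ell^2,x,z)$. The step from there to $(\ell'^R,x,z)$ must be matched by a step from $\ell^1$ to some $(\ell'^L,x,z')$. So $(\ell',x,\max(z,z'))$ is supported. ∎

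## 6. Axiomatisations of the P/T calculus

*Proof of the Main Theorem.* By Theorem 2.2, the results on nets transfer to terms. Part (1) follows from Proposition 2.3 and Theorems 5.1 and 5.3. Part (2) follows from Proposition 2.3 and Theorems 3.2, 3.6 and 4.3. ∎

**Corollary 6.1.**

1. *Neither $\sim$ nor $\approx$ has a sound and complete proof system with a recursively enumerable set of theorems, whatever auxiliary operators or conditional rules it uses.*
2. *The single infinitary rule "from $P\approx_nQ$ for all $n$, infer $P=Q$", whose premises are decidable, is sound and complete for $\approx$.*
3. *No proof system with an arithmetical immediate-consequence operator is sound and complete for $\sim$, even if its rules have infinitely many premises.*
4. *There is no computable translation $\theta$ of terms such that $P\sim Q$ if and only if $\theta(P)\approx\theta(Q)$.*

*Proof.* A $\Pi^0_1$-hard set is not recursively enumerable, which gives (1). Part (2) is Theorem 3.2. For (3), the theorems form the least set closed under the operator, and this set is $\Pi^1_1$. A $\Sigma^1_1$-complete set is not $\Pi^1_1$. A translation as in (4) would put $\sim$ in $\Pi^0_1$. ∎

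## 7. Related work

**Axiomatisations of connectors.** Complete equational theories are known for stateless connectors with binary signals [3] and with natural-number signals [2]. Di Lavore et al. [7] characterise open transition systems, up to isomorphism, as a free feedback category. Carette et al. [6] obtain a complete diagrammatic calculus for finite transducers by adding a simulation rule. Corollary 6.1 shows that no effective finitary rule can do the same for bisimilarity with unbounded buffers.

**Decidable cases.** Proposition 2.3 follows Jančar, Esparza and Moller [13]. The search for a semilinear bisimulation, run in parallel with a search for a separating approximant, is a standard method, used for example in [11]. Belts appear in Jančar's analysis of one-counter processes [12]. That analysis concerns finite alphabets and bounded changes of the counter, and the banking semantics has neither. Lemma 3.5 uses instead that the monoid $M$ is available in every control state.

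**Undecidable cases.** Punishing an inexact simulation by exchanging two sides is Jančar's idea [11]. Theorem 5.1 applies it to steps that fail to consume a whole place. R. Mayr [17] coded a counter machine in one counter to prove Milner's weak bisimilarity undecidable for one-counter processes.

Srba [20] proved Milner's weak bisimilarity $\Sigma^1_1$-complete for Petri nets. There, unbounded choices are made by sequences of silent transitions that the control can enable, which a single strong step does not provide. The transitions (P3) are an instance of the Defender's forcing technique of Jančar and Srba [14].

The evaluation of Boolean circuits by bisimilarity goes back to [1]. Larsson and Wästlund [15] embedded cellular automata in games on counters, in a spirit similar to Section 4.2.

## 8. Conclusions

The connectors of [4] generate all P/T nets with boundaries, but the resulting algebras of behaviours have no effective presentation. For both semantics we have found the exact boundary of decidability in terms of unbounded buffers, and the exact degree of the general problem.

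One refinement remains open. When $\min(d,e)$ is $1$ or $2$, we have shown that strong bisimilarity is $\Pi^0_1$-hard and in $\Sigma^1_1$, but we have not determined its degree. Also, the procedure of Theorem 3.6 comes with no complexity bound.

## Appendix A. Proofs from Section 2 (Background)

**Proof of Proposition 2.3.** Let $F$ be the set of reachable markings of the bounded net, with initial marking $f_0$, and let $n=|F|$. The set $F$ is computable. Under the strong semantics, a step can be fired one transition at a time, so exhaustive exploration terminates. Under the banking semantics, $F$ is a finite Presburger set. Since $F$ is closed under steps, the approximants on it stabilise after at most $n-1$ refinements. So $\bowtie_{n-1}$ and $\bowtie_n$ agree on $F$.

Let $X_0$ be the initial marking of the other net. We claim that $X_0\bowtie f_0$ if and only if both of the following hold:

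- (a) $X_0\bowtie_nf_0$;
- (b) every marking reachable from $X_0$ is $\bowtie_n$-equivalent to a member of $F$.

Necessity is clear. For sufficiency, consider the pairs $(X,f)$ with $X$ reachable, $f\in F$ and $X\bowtie_nf$. A step of either member is matched, giving targets with $X'\bowtie_{n-1}f'$. By (b), $X'\bowtie_nf''$ for some $f''\in F$. Then $f'\bowtie_{n-1}f''$, so $f'\bowtie_nf''$, and hence $X'\bowtie_nf'$. Thus these pairs form a bisimulation.

Condition (a) is decidable. Condition (b) says that an effectively semilinear set is unreachable. Under the banking semantics this is a Presburger sentence. Under the strong semantics it reduces to Petri net reachability, which is decidable [16]: for each linear component, add a final phase that subtracts its periods, and ask whether its base is reachable. ∎

## Appendix B. Proofs from Section 4 (A lower bound for the banking semantics)

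**Proof of Lemma 4.2.** Let $\Gamma=\{0,1\}^r$ with $r\ge2$, and let $f:\Gamma^3\to\Gamma$. Take gates $b_1,\dots,b_r$, a gate $n_w$ for each $w=(w_{-1},w_0,w_1)\in\Gamma^3$, and gates $\mathit{inner},\mathit{odd},\mathit{ok}$. Put
$$\begin{aligned}
\mathrm{In}(n_w)&=\{(b_i,1-w_\delta(i),\delta):1\le i\le r,\ \delta\in\{-1,0,1\}\},\\
\mathrm{In}(b_i)&=\{(n_w,0,0):f(w)(i)=1\},\\
\mathrm{In}(\mathit{inner})&=\{(b_1,0,-1),(b_1,1,-1)\},\\
\mathrm{In}(\mathit{odd})&=\{(\mathit{odd},0,0)\},\\
\mathrm{In}(\mathit{ok})&=\{(\mathit{odd},1,0),(b_1,1,0),(b_2,0,0)\},
\end{aligned}$$
and add $(\mathit{inner},0,0)$ to $\mathrm{In}(b_1)$.

Then $\mathit{odd}(x,y)=x\bmod2$. For $x\ge1$, we have $\mathit{inner}(x,y)=1$ exactly when $y\ge1$. Let $c_t(y)=(b_i(2t,y))_{i\le r}$, so that $c_0(y)=0^r$. For $y\ge1$, we have $n_w(2t+1,y)=0$ exactly when $w$ is the neighbourhood of $y$ in $c_t$. Hence
$$c_{t+1}(y)=f(c_t(y-1),c_t(y),c_t(y+1))\qquad(y\ge1).$$
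The first bit of $c_t(0)$ is $1$ for every $t\ge1$.

Given a Turing machine with a one-way infinite tape, choose $r$ and $f$ to be its usual cellular simulation, with the following conventions.

- The symbol $0^r$ denotes an unvisited cell, and visited cells never return to it.
- The rule $f$ never sets the first bit. It treats a left neighbour whose first bit is $1$ as the end of the tape, ignoring its other bits.
- An unvisited cell next to the end of the tape receives the head in its initial state.
- The rule sets the second bit exactly in a cell that carries the head in the halting state.

The cells $y\ge1$ then simulate the machine on the empty input. Now $\mathit{ok}(x+1,y)=0$ exactly when $x=2t$ for some $t$ and $c_t(y)$ begins with $01$. This never happens at $y=0$. It happens at some $y\ge1$ exactly when the machine halts. So the array is safe if and only if the machine does not halt. ∎

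## Appendix C. Proofs from Section 5 (The strong semantics)

**Proof of Lemma 5.2.** Every transition outside (A1) and (A2) consumes the control token, so a step contains at most one of them. Its label therefore has the form $a+\sum_\nu n_\nu u_\nu$, where $a$ is a letter, $\mathit{alarm}$ or $0$. Put $r_{\mathit{alarm}}=s_{\mathit{alarm}}=0$. Any step with this label requires
$$x\ge r_a+\sum_\nu n_\nu\alpha_\nu,\tag{3}$$
and it changes $x$ to $x'=x+s_a-r_a+\sum_\nu n_\nu(\beta_\nu-\alpha_\nu)$.

If the rest of a step does not touch $\mathsf g$, then (A2) can give $y$ any new value. Any use of the first two transitions of (A2) leaves $\mathsf f$ nonempty, because tokens produced in a strong step cannot be consumed in it. The old tokens on $\mathsf f$ can all be removed, unless (A3) fires.

Assume (3). There are three cases.

*The label contains $\mathit{alarm}$.* The step must use (A3), so it exists exactly when the marking is spoiled. Its targets are the spoiled views with the same control state, the value $x'$, and any $y$.

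*The label is improper and does not contain $\mathit{alarm}$.* Either $a=0$, or $n_\nu>0$ for some $\nu\ne a$. Together with (A1) and (A2), the transitions (A4) reach every spoiled view with value $x'$. Likewise, (A5) reach every clean view with value $x'$.

*The label is proper.* Again (A4) reach every spoiled view with value $x'$. A step into a clean view cannot use (A4). It cannot use (A5) either, since its label would then be improper. So it uses a program transition. If the target place is blind, the result is clean whatever (A2) does. Such transitions do not touch $\mathsf g$, so $y$ is arbitrary. If the target place is watched, the result is clean exactly when the old flag tokens are removed and the first two transitions of (A2) are not used. In that case $y$ changes as written.

In each case the possible target views depend only on the source view. The first case gives (1). It also shows that a clean view has no step whose label contains $\mathit{alarm}$. The other two cases then give (2) and (3). ∎
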